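# Convergence theorems for Boolean networks updated by random priorities, with an application to Bland's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Boolean networks with $n$ components in which every subnetwork has a unique fixed point. The $2n$ transitions (switching one component on or off) are ranked once, at random, and the first enabled transition is always performed. We prove that if the asynchronous state graph is acyclic then, for almost every ranking, every trajectory reaches the fixed point within $2^{O(n\log\log n/\log n)}$ steps. The proof also applies to linear programming: after a random renumbering of its $m$ variables, Bland's rule solves every non-degenerate linear program in $2^{O(m\log\log m/\log m)}$ pivots. To our knowledge, this is the first bound of the form $2^{o(m)}$ for this rule. For networks, the exponent is optimal up to the factor $\log\log n$: some networks satisfying the condition of Shih and Dong need $2^{\Omega(n/\log n)}$ steps. Ranking transitions is thus much slower than ranking components, for which $e^{2\sqrt n}$ steps are known to suffice. Finally, we show that without acyclicity even a random ranking of the components needs $2^{\Omega(n)}$ steps.

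## 1. Introduction

A Boolean network with $n$ components is a map $f:\{0,1\}^n\to\{0,1\}^n$. In its asynchronous dynamics, each step switches one component $i$ such that $f_i(x)\ne x_i$. Several components may be unstable at once, so a further rule is needed to obtain a trajectory.

In Thomas' model of gene networks [18], this choice is governed by delays, one for switching each gene on and one for switching it off. A common discrete substitute is to give priorities to the transitions [3]. These priorities are seldom known, which makes the behavior under a typical ranking a natural object of study.

Robert [14] and Shih and Dong [15] gave conditions on interaction graphs that force a unique fixed point. Richard [13] extended them by characterizing the networks in which every subnetwork has a unique fixed point. He showed that this point can then be reached from any state by a shortest path, and he singled out the stronger property that *all* paths lead to it. These results do not say how long a given update rule takes.

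The same question is well known in optimization, where these networks are called unique sink orientations [16, 17]. Updating by priorities is then Bland's rule for the simplex method [2], which takes exponential time for some rankings [1]. For a random ranking, Friedmann, Hansen and Zwick [5] proved a lower bound $2^{\tilde\Omega(\sqrt m)}$ on programs with $m$ variables. The subexponential analysis of Kalai [8] and of Matoušek, Sharir and Welzl [11] does not apply to this rule, and we know of no earlier subexponential upper bound.

In this paper we give such a bound and show that it is almost sharp for networks. Section 2 contains the definitions and Section 3 the earlier results. In Section 4 we prove the main theorem: *if every subnetwork converges strongly, then almost every ranking gives convergence in $2^{O(n\log\log n/\log n)}$ steps from every state.* In Section 5 we deduce that *Bland's rule is subexponential after a random renumbering of the variables.* In Section 6 we build *networks that record their own ranking and use it to run for $2^{\Omega(n/\log n)}$ steps.* In Section 7 we show that *uniqueness of fixed points alone gives no subexponential bound, even when components are ranked instead of transitions.*

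## 2. Preliminaries

### 2.1. Networks and subnetworks

Let $\mathbb B=\{0,1\}$ and let $V$ be a set of $n$ components. Addition modulo two is written $\oplus$, and $e_i\in\mathbb B^V$ is the state whose only 1 is at $i$. Logarithms are in base two.

A **network** is a map $f:\mathbb B^V\to\mathbb B^V$. A **subnetwork** is obtained by fixing the values of some components, possibly none, and keeping the functions of the others. The **local interaction graph** $Gf(x)$ has an arc $j\to i$ if $f_i(x)\neq f_i(x\oplus e_j)$. The **interaction graph** $G(f)$ is the union of the local ones.

We will use the following condition of Szabó and Welzl [17]:
$$
\text{for all } x\neq y \text{ there is } i \text{ with } x_i\ne y_i \text{ and } f_i(x)=f_i(y). \tag{$*$}
$$
If $(*)$ holds, then $x\mapsto h(x)\oplus x$ is injective, hence bijective, for every subnetwork $h$. So every subnetwork has a unique fixed point.

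### 2.2. Asynchronous state graph

Component $i$ is **unstable** at $x$ if $f_i(x)\ne x_i$. The **asynchronous state graph** $\Gamma(f)$ has an arc $x\to x\oplus e_i$ whenever $i$ is unstable at $x$.

Adapting the terminology of [13], we call $f$ **weakly convergent** if every subnetwork has a unique fixed point. We call it **strongly convergent** if in addition $\Gamma(f)$ is acyclic.

We call $f$ **hierarchical** if some $f_i$ is constant and, when $n>1$, both subnetworks obtained by fixing $x_i$ are hierarchical.

**Proposition 1.** *A hierarchical network is strongly convergent, and all its local interaction graphs are acyclic.*

*Proof.* We use induction on $n$, with $i$ as in the definition. No arc of $Gf(x)$ enters $i$, and deleting $i$ leaves a local interaction graph of one of the two subnetworks. Along a path of $\Gamma(f)$, component $i$ changes at most once, so a cycle would lie in one of the two subnetworks. Finally, two distinct states either differ at $i$ or belong to the same subnetwork, so $(*)$ holds. ∎

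### 2.3. Priorities

Each component $i$ has two **transitions**. The transition $i^+$ is **enabled** at $x$ if $x_i=0$ and $f_i(x)=1$. The transition $i^-$ is enabled if $x_i=1$ and $f_i(x)=0$.

A **ranking** gives distinct real ranks to the $2n$ transitions. The **trajectory** from a state repeatedly performs the enabled transition of least rank. In a **random ranking**, the ranks are independent and uniform in $(0,1)$.

One may also rank the $n$ components and always switch the unstable component of least rank. This is Murty's rule [12]. We will say explicitly when components are ranked.

## 3. Some convergence theorems

The first two results give sufficient conditions in terms of interaction graphs. Their hypotheses are inherited by subnetworks, so they can be stated as follows.

**Theorem 1 (Robert [14]).** *If $G(f)$ is acyclic, then $f$ is strongly convergent.*

**Theorem 2 (Shih and Dong [15]).** *If $Gf(x)$ is acyclic for every $x$, then $f$ is weakly convergent.*

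Richard identified the exact obstructions to weak convergence. We will not need their definition.

**Theorem 3 (Richard [13]).** *A network is weakly convergent if and only if none of its subnetworks is even-self-dual or odd-self-dual. In that case, every state is joined to the fixed point by a path of $\Gamma(f)$ whose length is their Hamming distance.*

When components are ranked, strong convergence gives a subexponential time bound.

**Theorem 4 (Gärtner [6]).** *If $f$ is strongly convergent and its components are ranked at random, then the expected number of steps from any given state is at most $e^{2\sqrt n}$.*

Gärtner states this for the recursive Random-Facet algorithm of [8, 11]. On the cube, the two procedures have the same expected cost by linearity of expectation. The order $\sqrt n$ of the exponent is optimal [10]. Hansen and Zwick [7] recently improved its constant with a different algorithm.

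When transitions are ranked, the recursion behind Theorem 4 breaks down. A component may be quick to switch on and slow to switch off. The current state then depends on the ranks of transitions performed earlier, and these same ranks govern the future. The known bound in this setting goes in the other direction.

**Theorem 5 (Friedmann, Hansen and Zwick [5]).** *There are linear programs with $m$ variables on which Bland's rule, with a random order of the variables, makes $2^{\tilde\Omega(\sqrt m)}$ pivots in expectation.*

This leaves the following question.

**Question 1.** *Does a random ranking of the transitions always give subexponential convergence? If so, is the exponent of order about $\sqrt n$?*

We will see that the first answer is yes and the second is no.

## 4. A subexponential convergence theorem

The main result of the paper is the following.

**Theorem 6.** *Let $f$ be a strongly convergent network with $n$ components, $n$ large. With probability at least $1-16^{-n}$, a random ranking is such that every trajectory reaches the fixed point in $2^{O(n\log\log n/\log n)}$ steps.*

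We prove it in a setting that also contains linear programming. It is a version of the abstract frameworks of [8, 11].

A **pivot system** consists of a set $H$ of $m$ elements and a family of subsets of $H$, called **bases**. Each basis $B$ has a real value $w(B)$ and a set of **improving** elements, taken from $H\setminus B$. Each improving element $u$ comes with a basis $B^u\subseteq B\cup\{u\}$. We require:

* **(P1)** $w(B^u)>w(B)$.
* **(P2)** If $B\subseteq G\subseteq H$ and no element of $G$ is improving for $B$, then $B$ has maximum value among the bases included in $G$.

We write $\operatorname{opt}(G)$ for the maximum value of a basis included in $G$, or $-\infty$ if there is none.

Give the elements of $H$ distinct ranks $r(u)\in(0,1)$. A **run** is a sequence of bases $B_0,\dots,B_T$ in which $B_t=B_{t-1}^{u_t}$, where $u_t$ is the improving element of least rank for $B_{t-1}$. We say that $u_t$ **enters** at step $t$ and that the elements of $B_{t-1}\setminus B_t$ **leave**. By (P1), $T<2^m$.

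**Theorem 7.** *Consider a pivot system with $m$ elements, $m$ large, and independent uniform ranks. With probability at least $1-4^{-m}$, every run has length $2^{O(m\log\log m/\log m)}$. The expected length of the longest run satisfies the same bound.*

A run behaves like a binary counter. We will describe each time $t$, up to a small ambiguity, by a set $E(t)$ of digits. We then show that the approximate ranks of these digits can be recovered from the basis $B_t$ and the ranks of the other elements. A basis carries only $m$ bits, so $E(t)$ must be small.

The counter description of least-index rules is classical, and comparing elements through $\operatorname{opt}(G\setminus\{u\})$ is the idea of [8, 11]. The new points are the choice of $E(t)$ and the encoding argument.

Say that step $s$ is **pending** at time $t\ge s$ if $r(u_{s'})<r(u_s)$ for all $s<s'\le t$. The proof needs three lemmas.

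**Lemma 1.** *If step $s$ is pending at time $t$, then $u_s\in B_t$ and*
$$
\operatorname{opt}\Big(\big(B_t\cup\{u: r(u)<r(u_s)\}\big)\setminus\{u_s\}\Big)<w(B_s).
$$

*Proof.* Let $G=B_{s-1}\cup\{u:r(u)<r(u_s)\}$. By the choice of $u_s$, no element of $G$ is improving for $B_{s-1}$. So (P2) and (P1) give $\operatorname{opt}(G)=w(B_{s-1})<w(B_s)$.

Since $s$ is pending, $B_t\subseteq G\cup\{u_s\}$. Hence the set in the statement is included in $G$. Moreover, $w(B_t)\ge w(B_s)>\operatorname{opt}(G)$, so $B_t\not\subseteq G$, and thus $u_s\in B_t$. ∎

Fix an integer $K\ge1$, and define the **level** of $u$ by $\lambda(u)=\lceil Kr(u)\rceil\in\{1,\dots,K\}$.

Consider a run and a time $t$. For $0\le k\le K$, let $a_k$ be the least $a\in\{0,\dots,t\}$ such that no element of level greater than $k$ enters or leaves during steps $a+1,\dots,t$. Then
$$
0=a_K\le a_{K-1}\le\dots\le a_0=t.
$$
For $1\le k\le K$, let
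$$
E_k=\{u_s:\ a_k<s\le t,\ s\text{ is pending at time }t,\ \lambda(u_s)=k\},
$$
and let $E(t)=E_1\cup\dots\cup E_K$. By Lemma 1, $E(t)\subseteq B_t$.

**Lemma 2.** *For a given ranking, a given run and a given set $E$, at most $(m+1)^K$ times $t$ satisfy $E(t)=E$.*

*Proof.* The set $E$ determines each $E_k$, as the set of its elements of level $k$. Since $a_K=0$ and $a_0=t$, it is enough to show that $a_k$ and $E_k$ leave at most $m+1$ possibilities for $a_{k-1}$.

For $b\ge a_k$, let $P(b)$ be the set of elements $u_s$ such that $a_k<s\le b$ and $s$ is pending at time $b$.

**(1)** *The map $b\mapsto P(b)$ is injective.*

Number the elements by increasing rank, using $\sigma:H\to\{1,\dots,m\}$. By Lemma 1, $P(b)\subseteq B_b$, so $u_{b+1}\notin P(b)$. The set $P(b+1)$ is obtained from $P(b)$ by adding $u_{b+1}$ and deleting the elements of smaller rank. Hence $\sum_{u\in P(b)}2^{\sigma(u)}$ strictly increases with $b$. This proves (1).

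Let $b_k$ be the last step in $(a_k,t]$ at which an element of level $k$ enters. If there is no such step, let $b_k=a_k$.

**(2)** *$P(b_k)=E_k$.*

If $b_k=a_k$, both sets are empty. Otherwise, every element of $P(b_k)$ has rank at least $r(u_{b_k})$, and has level at most $k$ by the definition of $a_k$. So its level is exactly $k$. The elements entering during $(b_k,t]$ have level less than $k$, so its step is still pending at time $t$. Thus $P(b_k)\subseteq E_k$. Conversely, an element of $E_k$ enters at a step $s\le b_k$ that is pending at time $t$, and hence at time $b_k$. This proves (2).

By (1) and (2), $b_k$ is determined by $a_k$ and $E_k$. During $(b_k,t]$, no element of level at least $k$ enters and no element of level greater than $k$ leaves.

If no element of level $k$ leaves during this interval, then $a_{k-1}=b_k$. Otherwise, $a_{k-1}$ is the last step of the interval at which some element $u$ of level $k$ leaves. Since $u$ does not enter during the interval, $a_{k-1}$ is the first step after $b_k$ at which $u$ leaves. It is therefore determined by $u$. This gives at most $m+1$ possibilities. ∎

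**Lemma 3.** *The levels of the elements of $E(t)$ are determined by the pivot system, the sets $B_t$ and $E(t)$, the numbers $|E_1|,\dots,|E_K|$, and the levels of the elements outside $E(t)$.*

*Proof.* Write $E=E(t)$. For $1\le k\le K$, let
$$
G_k=B_t\cup\{u\notin E:\lambda(u)\le k\}.
$$
This set is determined by the data. Since $E\subseteq B_t$, it is also equal to $B_t\cup\{u:\lambda(u)\le k\}$.

Take $u\in E$, and let $s$ be the pending step at which it enters.

Suppose that $\lambda(u)>k$. Then $s\le a_k$, and every element of level at most $k$ has smaller rank than $u$. By Lemma 1,
$$
\operatorname{opt}(G_k\setminus\{u\})<w(B_s)\le w(B_{a_k}).
$$

Suppose that $\lambda(u)=j\le k$. Then $s-1\ge a_j\ge a_k$, so $B_{s-1}$ and $B_t$ differ only in elements of level at most $k$. Also $u\notin B_{s-1}$. Thus $B_{s-1}\subseteq G_k\setminus\{u\}$, and
$$
\operatorname{opt}(G_k\setminus\{u\})\ge w(B_{s-1})\ge w(B_{a_k}).
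$$

Consequently, if the elements of $E$ are sorted by increasing value of $\operatorname{opt}(G_k\setminus\{u\})$, then those of level greater than $k$ are exactly the first $|E_{k+1}|+\dots+|E_K|$. There is no tie across this cut. Doing this for every $k$ gives all the levels. ∎

*Proof of Theorem 7.* Take $K=\lceil\sqrt m\,\rceil$ and $\ell=\lceil 8m/\log m\rceil$. The levels are independent and uniform in $\{1,\dots,K\}$.

Fix a basis $B$, a set $E\subseteq B$ with $|E|>\ell$, and numbers $n_1,\dots,n_K$. Consider the event that, in some run and at some time $t$, we have $B_t=B$, $E(t)=E$ and $|E_k|=n_k$ for all $k$.

Condition on the ranks outside $E$. By Lemma 3, at most one assignment of levels to $E$ is compatible with the event. Its probability is therefore at most
$$
K^{-|E|}\le m^{-\ell/2}\le 16^{-m}.
$$
There are at most $3^m(m+1)^K$ choices for $B$, $E$ and the $n_k$, and this is at most $4^m$ for large $m$. So with probability at least $1-4^{-m}$, we have $|E(t)|\le\ell$ at every time of every run.

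In that case, Lemma 2 bounds the length of every run by
$$
(m+1)^K\sum_{j\le\ell}\binom mj\le (m+1)^K\left(\frac{em}{\ell}\right)^{\ell}=2^{O(m\log\log m/\log m)}.
$$
The remaining rankings contribute at most $4^{-m}2^m$ to the expectation. ∎

*Proof of Theorem 6.* Let $H=V\times\mathbb B$, and identify $(i,1)$ with $i^+$ and $(i,0)$ with $i^-$. Associate with each state $x$ the basis $\{(i,x_i):i\in V\}$. Its improving elements are the transitions enabled at $x$, and each leads to the basis of the resulting state.

Since $\Gamma(f)$ is acyclic, we can choose $w$ strictly increasing along its arcs. This gives (P1).

For (P2), suppose that $G$ contains the basis of $x$ and no transition enabled at $x$. The states whose bases are included in $G$ form a subcube, and $x$ is a fixed point of the corresponding subnetwork. This fixed point is unique, so every maximal path within the subcube ends at $x$. Hence $x$ has maximum value there.

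Trajectories are runs of this system, and Theorem 7 applies with $m=2n$. ∎

## 5. Bland's rule for linear programs

Consider the linear program
$$
\text{maximize } c^{\top}x\quad\text{subject to}\quad Ax=b,\ x\ge0,
$$
with $m$ variables and a finite optimum. It is **non-degenerate** if, in each feasible basis, all basic variables are positive. Bland's rule [2] brings into the basis the first variable with positive reduced cost.

**Corollary 1.** *Number the variables of a non-degenerate linear program uniformly at random. Then the expected number of pivots of Bland's rule is $2^{O(m\log\log m/\log m)}$. This holds even if the initial feasible basis is chosen after the numbering.*

*Proof.* Let $H$ be the set of variables, let the bases be the feasible bases, and let $w$ be the objective value. The improving elements are the variables with positive reduced cost. Each gives a pivot, since the optimum is finite.

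Non-degeneracy gives (P1). Property (P2) is the optimality criterion of the simplex method, applied to the program in which the variables outside $G$ are set to zero. So Theorem 7 applies. ∎

**Remark 1.** The corollary covers degenerate programs if ties in the ratio test are resolved by a perturbation of $b$ chosen independently of the numbering. We make no claim about Bland's own rule for breaking these ties.

**Remark 2.** The bound is most informative when $m$ is proportional to the dimension of the feasible region. There, some numberings require $2^{\Omega(m)}$ pivots [1], and Corollary 1 shows that such numberings are rare. The rule keeps no memory, and its only randomness is the initial shuffle.

## 6. Networks that record their ranking

The proof of Theorem 7 allows for a state containing about $n$ bits of information on the ranking. We now show that this really happens.

**Theorem 8.** *For every large $n$, there is a strongly convergent network with $n$ components, all of whose local interaction graphs are acyclic, with the following property. With probability $1-o(1)$ over a random ranking, the trajectory from the state $0$ has length $2^{\Omega(n/\log n)}$.*

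The network first observes the order in which certain components switch on. It stores this order in components that are slow to switch off. It then runs a counter in the style of Klee and Minty [9], whose digits follow the stored order.

*Proof.* Let $N$ be large, let $k=10N$, and let $L=\lceil C\log k\rceil$ for a large constant $C$. Choose sets $c(s)\subseteq\{1,\dots,L\}$, for $s\in\mathbb Z_k$, such that
$$
|c(s)\setminus c(s')|\ge L/8\qquad\text{whenever } s\ne s'.
$$
Independent uniform subsets have this property with positive probability, by Chernoff's bound.

The components are of three kinds:

* a **clock** $P$ of $k$ components;
* a **counter** $X=\mathbb Z_k$;
* **registers** $R_t$ for $3N\le t\le5N$, each a copy of $\{1,\dots,L\}$.

There are $O(N\log N)$ components. Other values of $n$ are obtained by adding components with constant function $0$.

For a state $x$, let $p(x)$ and $q(x)$ be the numbers of 1s in $P$ and in $X$. Let $\Sigma(x)\in\mathbb Z_k$ be the sum of the elements of $X$ that are at 1.

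Register $R_t$ **holds** $s$ if $s$ is the only element of $\mathbb Z_k$ such that $c(s)$ contains all components of $R_t$ that are at 1. The state is **legible** if each $R_t$ holds some $s_t$ and the differences $i_t=s_t-s_{t-1}$, for $3N<t\le5N$, are distinct. A legible state defines disjoint pairs
$$
Q_j=\{i_{3N+2j-1},\,i_{3N+2j}\}\subseteq X\qquad(1\le j\le N).
$$

We set $f_i=1$ for $i\in P$. The other functions are defined according to three stages.

* **Stage I: $p(x)<6N$.** We set $f_i(x)=1$ for all $i\in X$. If $3N\le q(x)\le5N$, we also set $f_i(x)=1$ for the components of $R_{q(x)}$ that lie in $c(\Sigma(x))$. All other functions are $0$.
* **Stage II: $6N\le p(x)<7N$.** All functions outside $P$ are $0$.
* **Stage III: $p(x)\ge7N$.** If $x$ is legible, we set $f_i(x)=1$ for $i\in Q_j$ whenever $x$ is constant on each of $Q_{j+1},\dots,Q_N$. All other functions outside $P$ are $0$.

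This network is hierarchical. Fix the clock first. In stage I, fix $X$ and then the registers. In stage II, use any order. In stage III, fix the registers, then $Q_N,\dots,Q_1$ if the state is legible, and then the rest. By Proposition 1, the network has the required structural properties.

Now draw the ranks. Let $\alpha_1<\dots<\alpha_k$ be the ranks of the transitions $i^+$ with $i\in X$. Let $\pi_1<\dots<\pi_k$ be those with $i\in P$.

From now on, $i_t$ is the component of $X$ such that $r(i_t^+)=\alpha_t$. We put $s_t=i_1+\dots+i_t$, and we define the pairs $Q_j$ from these $i_t$ as above. Call a register component $i$ **reliable** if $r(i^+)<1/4$ and $r(i^-)>3/4$. Call a pair **good** if both its components satisfy $r(i^-)<1/4$.

With probability $1-o(1)$, the following three properties hold.

* **(a)** $\alpha_{3N}>1/4$, $\ \alpha_{5N+1}<0.55<\pi_{6N}$, and $\pi_{7N}<3/4$.
* **(b)** For every register $R_t$ and every $s\ne s_t$, some reliable component of $R_t$ lies in $c(s_t)\setminus c(s)$.
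* **(c)** At least $N/20$ pairs are good.

Properties (a) and (c) follow from the law of large numbers, since each pair is good with probability $1/16$. The register ranks are independent of the $s_t$, so (b) fails with probability at most $k^2(15/16)^{L/8}$. This is $o(1)$ for large $C$. Assume (a), (b) and (c).

Call $R_t$ **correct** if all its 1s lie in $c(s_t)$ and all its reliable components in $c(s_t)$ are at 1. By (b), a correct register holds $s_t$.

**(1)** *When stage III begins, all registers are correct and all good pairs are at $00$.*

The clock components switch on in order of rank. So do the components of $X$ during stage I. Since $\alpha_{5N+1}<\pi_{6N}$, stage I lasts at least until $q(x)=5N+1$.

A component of $R_t$ can switch on only in stage I while $q(x)=t$. At that time $\Sigma(x)=s_t$, so the 1s of $R_t$ always lie in $c(s_t)$.

The period $q(x)=t$ ends with a transition of rank $\alpha_{t+1}>1/4$. By then, every reliable component of $R_t$ in $c(s_t)$ has switched on. None of them switches off before stage III, because until then a clock transition of rank less than $3/4$ is enabled.

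Finally, stage II ends with a transition of rank $\pi_{7N}>1/4$. So the good pairs have been switched off by then. This proves (1).

**(2)** *In stage III, the registers stay correct until all pairs are at $11$.*

While the registers are correct, the state is legible and its pairs are the $Q_j$. The highest pair that is not at $11$ then has an enabled transition $i^+$, of rank less than $0.55$. So no reliable component switches off. No register component switches on in stage III. This proves (2).

Let $g_j$ be the number of good pairs among $Q_1,\dots,Q_j$.

**(3)** *Suppose that, at some moment of the period described in (2), each pair above $Q_j$ is constant and the good pairs among $Q_1,\dots,Q_j$ are at $00$. Then $Q_1,\dots,Q_j$ all reach $11$ before any higher pair changes, and this takes at least $2^{g_j}-1$ steps.*

While the higher pairs are constant, their functions equal 1, so they can change only by switching on. These transitions have larger ranks than all transitions $i^+$ of $Q_1,\dots,Q_j$. One of the latter is enabled until these pairs are all at $11$. As the trajectory is finite, the first assertion follows.

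We prove the bound by induction on $j$. It is trivial if $g_j=0$.

Suppose that $Q_j$ is not good. As long as $Q_j$ is not constant, the lower pairs have function $0$, so the good ones stay at $00$. We apply the induction hypothesis at the first moment when $Q_j$ is constant.

Suppose that $Q_j$ is good, so that it starts at $00$. By induction, the lower pairs take at least $2^{g_{j-1}}-1$ steps to reach $11$ while $Q_j$ stays at $00$. Then one component of $Q_j$ switches on, and the functions of the lower pairs become $0$. The second component of $Q_j$ has rank $r(i^+)>1/4$, so the lower good pairs return to $00$ before it switches on. Once it does, the induction hypothesis applies again. The total is at least $2(2^{g_{j-1}}-1)+2\geq 2^{g_j}-1$. This proves (3).

By (1), (3) and (c), the trajectory has at least $2^{N/20}-1$ steps. Since $N=\Omega(n/\log n)$, the theorem follows. ∎

**Remark 3.** On this same network, a random ranking of the components gives at most $e^{2\sqrt n}$ expected steps, by Theorem 4. The slowdown comes entirely from ranking $i^+$ and $i^-$ separately.

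We have not realized these networks by linear programs. For linear programs, a gap therefore remains between Theorem 5 and Corollary 1. Theorem 8 shows that an argument using only (P1) and (P2) cannot lower the exponent of Corollary 1 by more than a factor of order $\log\log m$.

**Question 2.** *Is there a linear program on which Bland's rule with a random order needs $2^{m^{1-o(1)}}$ pivots? Can the factor $\log\log m$ in Theorem 7 be removed?*

## 7. Weak asynchronous convergence

Theorem 6 fails for networks that are only weakly convergent.

**Example 1.** Let $g$ be the following network, taken from [13]:
$$
g_1(p)=\overline{p_2}\wedge p_3,\qquad g_2(p)=\overline{p_3}\wedge p_1,\qquad g_3(p)=\overline{p_1}\wedge p_2 .
$$
Its values are
$$
g(000)=g(111)=000,\quad g(001)=g(101)=100,\quad g(100)=g(110)=010,\quad g(010)=g(011)=001 .
$$
It satisfies $(*)$. Indeed, $g_j$ does not depend on $p_j$, which handles states at distance one. Fixing any component makes one of the two other functions constant, which handles distance two. Each value of $g$ has at most one 1, which handles distance three.

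With probability $1/8$, a random ranking puts $1^+$ before $3^-$, $2^+$ before $1^-$, and $3^+$ before $2^-$. The trajectory from $001$ then follows the cycle $001,101,100,110,010,011$ forever.

When components are ranked, every weakly convergent network does converge; we recall the argument below. The speed of this randomized form of Murty's rule is studied in [4]. Our last theorem shows that Theorem 4 does not extend to it.

Let $n$ be a multiple of 3, and split $V$ into three blocks $V_1,V_2,V_3$ of equal size. Let $p(x)\in\mathbb B^3$ be the vector of the parities of $x$ on the three blocks. Define
$$
f_i(x)=g_j(p(x))\qquad\text{for } i\in V_j .
$$

**Theorem 9.** *This network is weakly convergent. If its components are ranked at random then, with probability $1-o(1)$, the trajectory from the indicator vector of $V_1$ has at least $2^{n/60}-1$ steps.*

*Proof.* Let $x\ne y$. If $p(x)=p(y)$, then $f(x)=f(y)$. Otherwise, $(*)$ for $g$ gives a block $V_j$ with $p_j(x)\ne p_j(y)$ and $g_j(p(x))=g_j(p(y))$, and $x$ and $y$ differ somewhere in this block. In both cases $(*)$ holds, so $f$ is weakly convergent.

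We use the following property, which can be read from the values of $g$:
$$
g(p\oplus e_j)=g(p)\iff g_j(p)=1. \tag{$**$}
$$

Number the components $1,\dots,n$ by increasing rank. Let $\phi_k(x)$ be the unique state that agrees with $x$ above $k$ and at which $1,\dots,k$ are stable.

By induction on $k$, the trajectory from $x$ reaches $\phi_k(x)$ without switching any component above $k$. Indeed, it first reaches $y=\phi_{k-1}(x)$. If $k$ is stable at $y$, then $y=\phi_k(x)$. Otherwise, it switches $k$ and goes on to $\phi_{k-1}(y\oplus e_k)$, which must be $\phi_k(x)$.

Let $T_k(x)$ be the number of steps taken to reach $\phi_k(x)$, and let $a_k=g(p(\phi_k(x)))$. Call $x$ **$(k,j)$-loaded** if it coincides with the indicator vector of $V_j$ on $\{1,\dots,k\}$ and $(a_k)_j=0$. The fixed point of $f$ is $0$, so the initial state is $(n,1)$-loaded.

**(1)** *If $x$ is $(k,j)$-loaded and $k\notin V_j$, then $a_{k-1}=a_k$, and $x$ is $(k-1,j)$-loaded.*

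Let $z=\phi_k(x)$. We have $x_k=0$. If $z_k=0$, then $\phi_{k-1}(x)=z$. If $z_k=1$, then $f_k(z)=1$, so $f(z\oplus e_k)=f(z)$ by $(**)$. Hence $\phi_{k-1}(x)=z\oplus e_k$. In both cases $a_{k-1}=a_k$.

**(2)** *If $x$ is $(k,j)$-loaded and $k\in V_j$, then $k$ is unstable at $y=\phi_{k-1}(x)$, $x$ is $(k-1,j)$-loaded, and $a_{k-1}\ne a_k$. If moreover $a_{k-1}=e_{j'}$, then $y\oplus e_k$ is $(k-1,j')$-loaded.*

Let $z=\phi_k(x)$. We have $y_k=1$ and $z_k=0$, so $y\neq z$, and $k$ is unstable at $y$. Thus $(a_{k-1})_j=0$, and $x$ is $(k-1,j)$-loaded.

If $a_{k-1}=a_k$, then $y$ and $z$ agree below $k$, so $y=z\oplus e_k$. This contradicts $(**)$, since $(a_k)_j=0$.

Finally, suppose that $a_{k-1}=e_{j'}$. Then $y$ is the indicator vector of $V_{j'}$ below $k$, and $\phi_{k-1}(y\oplus e_k)=z$. Since $a_k\ne e_{j'}$ and $a_k$ has at most one 1, we have $(a_k)_{j'}=0$. This proves (2).

Let $M_k$ be the minimum of $1+T_k(x)$ over all $j$ and all $(k,j)$-loaded states $x$. Then $M_0=1$, and $M_k\ge M_{k-1}$ by (1) and (2). Call the window $\{k-5,\dots,k\}$ **balanced** if it contains two components of each block.

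**(3)** *If this window is balanced, then $M_k\ge2M_{k-6}$.*

Let $x$ be $(k,j)$-loaded, and let $l>l'$ be the two components of $V_j$ in the window. By (1) and (2), $a_{l-1}=a_{l'}\ne a_{l'-1}$. So there is $v\in\{l,l'\}$ with $a_{v-1}\ne000$. By (2), both $x$ and $x'=\phi_{v-1}(x)\oplus e_v$ are loaded at $v-1$. Therefore
$$
1+T_k(x)\ge1+T_v(x)=\big(1+T_{v-1}(x)\big)+\big(1+T_{v-1}(x')\big)\ge2M_{v-1}\ge 2M_{k-6}.
$$
This proves (3).

Cut the ranking into $\lfloor n/6\rfloor$ disjoint windows. Each is balanced with probability $90/3^6+o(1)$, which exceeds $0.12$ for large $n$. The covariance between two windows is $o(1)$. By Chebyshev's inequality, at least $n/60$ windows are balanced with probability $1-o(1)$. Then (3) gives $M_n\ge2^{n/60}$. ∎

**Remark 4.** Theorem 9 concerns one update rule. Whether some algorithm finds the fixed point of every weakly convergent network with $2^{o(n)}$ evaluations of $f$ remains open (see [7, 17]).
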